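\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\cl}{\mathcal{C}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A first-moment proof of the phase transition for\\
long-range percolation on the hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Join two vertices at distance $k$ in the hierarchical lattice of order $N$ with
probability $1-\exp(-\alpha\beta^{-k})$. Koval, Meester and Trapman proved that
$0<\alpha_c(\beta)<\infty$ exactly when $N<\beta<N^2$. We give a short proof, in which
the renormalisation argument is replaced by one linear inequality for the expected
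size of the largest cluster in a ball. The inequality gives an explicit upper bound on
$\alpha_c(\beta)$. We also give self-contained proofs of their theorems on large
components, uniqueness and continuity.
\end{abstract}

\section{Introduction and main results}

Hierarchical models were introduced by Dyson \cite{dyson} as a tool for the long-range
Ising chain. For percolation on the hierarchical lattice of fixed order, the range of
parameters with a phase transition was found by Koval, Meester and Trapman \cite{kmt}
and, independently, by Dawson and Gorostiza \cite{dg}. Later work treats the critical
behaviour \cite{hutch} and borderline connection probabilities \cite{bh}. The aim of
this paper is a simpler proof of the main theorem of \cite{kmt}, which is
Theorem~\ref{main} below.

Fix an integer $N\ge2$. The \emph{hierarchical lattice} $\Omega_N$ consists of the
sequences $x=(x_1,x_2,\ldots)$ in $\{0,\ldots,N-1\}$ with finitely many non-zero terms.
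The distance between distinct $x$ and $y$ is
\[
d(x,y)=\max\{i:x_i\ne y_i\}.
\]
We call a closed ball of radius $n$ an \emph{$n$-ball}, and write $\ball_n$ for the one
around the origin $0$. We need three facts about this geometry:
\begin{enumerate}
\item the $n$-balls partition $\Omega_N$ and have $N^n$ vertices each;
\item an $(n+1)$-ball is a union of $N$ disjoint $n$-balls, and vertices in two
different ones are at distance $n+1$;
\item coordinatewise addition modulo $N$ acts transitively by isometries.
\end{enumerate}

Let $\alpha\ge0$ and $\beta>0$. Each pair $\{x,y\}$ of distinct vertices is an edge of
length $d(x,y)$. Edges are \emph{open} independently, an edge of length $k$ with
probability
\[
p_k=1-\exp(-\alpha\beta^{-k}).
\]
We write $\PP=\PP_{\alpha,\beta}$ and $\EE$ for probability and expectation, and
$\cl(x)$ for the cluster of $x$ in the graph of open edges. Put
\[
\theta=\theta(\alpha,\beta):=\PP(|\cl(0)|=\infty),\qquad
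\alpha_c(\beta):=\inf\{\alpha\ge0:\theta(\alpha,\beta)>0\}.
\]
The function $\theta$ is non-decreasing in $\alpha$ and non-increasing in $\beta$. No
edge is open when $\alpha=0$, so we assume $\alpha>0$ in all proofs.

An \emph{$n$-cluster} is a component of the graph of open edges of length at most $n$.
It lies in a single $n$-ball. The $n$-cluster of $x$ is $\cl_n(x)$, and $\F_n$ is the
$\sigma$-algebra generated by the edges of length at most $n$. The size of the largest
$n$-cluster in $\ball_n$ and its mean density are
\[
M_n:=\max_{x\in\ball_n}|\cl_n(x)|,\qquad m_n:=N^{-n}\,\EE M_n .
\]
Finally, $\overline S:=\Omega_N\setminus S$, and $S\not\leftrightarrow S'$ means that no
open edge has one end in $S$ and the other in $S'$.

\begin{thm}\label{main} (existence of the phase transition)
\begin{itemize}
\item[(a)] If $\beta\le N$, then $\alpha_c(\beta)=0$.
\item[(b)] If $N<\beta<N^2$, then $0<\alpha_c(\beta)<\infty$. More precisely,
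\[
\frac{\beta-N}{N-1}\ \le\ \alpha_c(\beta)\ \le\
\alpha^*:=\frac{(N-1)^2\beta}{2e\,(N-\sqrt\beta)^2},
\]
and $\theta(\alpha,\beta)\ge1-\sqrt{\alpha^*/\alpha}$ for all $\alpha>0$.
\item[(c)] If $\beta\ge N^2$, then $\alpha_c(\beta)=\infty$.
\end{itemize}
\end{thm}

The difficulty lies in the finiteness of $\alpha_c$ in (b). The proof in \cite{kmt}
calls a ball good if its largest cluster exceeds a threshold, advances many levels at a
time, and analyses a non-linear recursion for the probability of being good. A second
recursion then locates the origin in a large cluster. Good blocks and a quadratic
recursion also underlie the finer results of B\"aumler and Hutchcroft
\cite[Section~2]{bh} and, on $\mathbb Z$, of Duminil-Copin, Garban and Tassion
\cite{dgt}. The shortest earlier proof that we know is Hutchcroft's
\cite[Section~2.1]{hutch}. It propagates a lower bound on a quantile of $M_n$, again
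many levels at a time, and concludes by invoking the sharpness of the phase transition.

Like these proofs, ours joins the largest clusters of neighbouring balls. The difference
is that we weight the probability of losing a cluster by the size of that cluster. A big
cluster is rarely lost and a small one costs little, so the expected loss has a bound
that holds \emph{whatever the sizes are}. Thus no thresholds, good events or auxiliary
parameters are needed, and neither is sharpness. We have not found this estimate,
Lemma~\ref{key}, in the literature. The plan of following a single expectation through
the levels, with summable losses, is Dyson's \cite{dyson}, who applied it to the mean
square magnetisation of a block. The passage from dense clusters to $\theta>0$ by
symmetry is standard; see \cite{bh,dgt}.

The other four theorems of \cite{kmt} also have short proofs, and we include them. None
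of them is used for Theorem~\ref{main}.

\begin{thm}\label{unique} (uniqueness)
For all $\alpha$ and $\beta$, the probability that there are two distinct infinite
clusters is zero.
\end{thm}

\begin{thm}\label{conttheta} (continuity of the percolation probability)
The map $(\alpha,\beta)\mapsto\theta(\alpha,\beta)$ is jointly continuous on
$(0,\infty)^2$.
\end{thm}

\begin{thm}\label{contcrit} (the critical curve)
The map $\beta\mapsto\alpha_c(\beta)$ is continuous on $(0,N^2)$, increases strictly on
$[N,N^2)$, and tends to infinity as $\beta\uparrow N^2$.
\end{thm}

These three results rest on the following one.

\begin{thm}\label{giant} (the largest cluster in a ball)
Suppose that $\theta>0$, and let $\varepsilon>0$. Then
$\PP(M_n>(\theta-\varepsilon)N^n)\to1$ as $n\to\infty$.
\end{thm}

Section~\ref{secmain} contains the whole proof of Theorem~\ref{main}. We then prove
Theorem~\ref{giant}, deduce Theorems~\ref{unique}--\ref{contcrit}, and close with two
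extensions of the main estimate.

\section{Proof of Theorem \ref{main}}\label{secmain}

Parts (a) and (c) and the lower bound in (b) are easy, and use the same computations as
in \cite{kmt}. There are $(N-1)N^{k-1}$ vertices at distance $k$ from a given one.
Hence every non-empty $S\subset\ball_n$ satisfies
\begin{equation}\label{exit}
\PP(S\not\leftrightarrow\overline{\ball_n})=e^{-J_n|S|},
\end{equation}
where
\[
J_n:=\alpha\sum_{k>n}\frac{(N-1)N^{k-1}}{\beta^{k}}=
\begin{cases}
\infty&\text{if }\beta\le N,\\[2pt]
\alpha\,\dfrac{N-1}{\beta-N}\Bigl(\dfrac N\beta\Bigr)^n&\text{if }\beta>N.
\end{cases}
\]

\pf{Proof of (a)}
By (\ref{exit}), the origin a.s.\ has an open edge to $\overline{\ball_n}$ for every
$n$. So $\theta=1$ for all $\alpha>0$.
\eop

\pf{Proof of (c)}
Here $N^nJ_n\le\alpha/N$, so each event
$\{\ball_n\not\leftrightarrow\overline{\ball_n}\}$ has probability at least
$e^{-\alpha/N}$. With at least this probability, infinitely many of them occur. The
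$n$th event involves only edges longer than $n$, so by Kolmogorov's zero-one law
infinitely many occur almost surely. Any one of them makes $\cl(0)$ finite.
\eop

Part (b) comes from the next lemma.

\begin{lem}\label{key}
For all $\alpha,\beta>0$ and $n\ge0$,
\[
\EE M_{n+1}\ \ge\ N\,\EE M_n-(N-1)\sqrt{\frac{\beta^{n+1}}{2e\alpha}} .
\]
\end{lem}

\pf{Proof}
Take a largest $n$-cluster from each of the $n$-balls in $\ball_{n+1}$, and list these
clusters as $S_1,\ldots,S_N$ with the biggest first. Ties are broken by a fixed rule, so
the list is $\F_n$-measurable. Each $S_i$ with an open edge to $S_1$ lies in the same
$(n+1)$-cluster as $S_1$. Therefore
\[
M_{n+1}\ \ge\ \sum_{i=1}^N|S_i|-\sum_{i=2}^N|S_i|\,\ind\{S_i\not\leftrightarrow S_1\}.
\]
The first sum does not depend on the ordering and has mean $N\,\EE M_n$. For $i\ge2$,
the $|S_1||S_i|$ edges between $S_1$ and $S_i$ have length $n+1$, and edges of this
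length are independent of $\F_n$. With $t=\alpha\beta^{-(n+1)}$, the $i$th term of the
second sum thus has conditional mean
\[
|S_i|\,e^{-t|S_1||S_i|}\ \le\ |S_i|\,e^{-t|S_i|^2}\ \le\ \max_{s\ge0}\,se^{-ts^2}
=\frac1{\sqrt{2et}}
\]
given $\F_n$. Taking expectations proves the lemma.
\eop

\pf{Proof of (b)}
Since $p_k\le\alpha\beta^{-k}$, the expected number of open self-avoiding paths of
$\ell$ edges from the origin is at most $J_0^\ell$. So $\EE|\cl(0)|<\infty$ when
$J_0<1$, which gives the lower bound on $\alpha_c$.

For the upper bound we use only that $\beta<N^2$. Divide the inequality of
Lemma~\ref{key} by $N^{n+1}$ and sum over consecutive levels. For all $j\ge n$ this
gives
\[
m_j\ \ge\ m_n-\delta_n,\qquad\text{where}\quad
\delta_n:=\frac{N-1}{\sqrt{2e\alpha}}\sum_{k>n}\Bigl(\frac{\sqrt\beta}{N}\Bigr)^k
=\sqrt{\frac{\alpha^*}{\alpha}}\,\Bigl(\frac{\sqrt\beta}{N}\Bigr)^n .
\]
On the other hand, $M_j\le r+|\{x\in\ball_j:|\cl(x)|>r\}|$ for every $r\ge0$, so by
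symmetry
\[
m_j\ \le\ rN^{-j}+\PP(|\cl(0)|>r).
\]
Letting $j\to\infty$ and then $r\to\infty$, we obtain
\begin{equation}\label{finite}
\theta\ \ge\ m_n-\delta_n\qquad\text{for all }n\ge0,\ \alpha>0\text{ and }0<\beta<N^2.
\end{equation}
Since $m_0=1$, the case $n=0$ reads $\theta\ge1-\sqrt{\alpha^*/\alpha}$. This is
positive for $\alpha>\alpha^*$.
\eop

\section{Proof of Theorem \ref{giant}}\label{secgiant}

Given $K>0$, call an $n$-cluster \emph{large} if it has at least $K(\beta/N)^n$
vertices. Let $L_n$ be the union of the large $n$-clusters, and $I$ the union of the
infinite clusters. We keep the three-step plan of \cite{kmt}:
\begin{enumerate}
\item For every $K$, we have $\ind\{0\in L_n\}\to\ind\{0\in I\}$ almost surely.
\item For every $K$, we have $N^{-n}|L_n\cap\ball_n|\to\theta$ in probability.
\item For a suitable $K$, most of $L_n\cap\ball_{n+1}$ lies in one $(n+1)$-cluster.
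\end{enumerate}
In \cite{kmt} the second step uses an ergodic embedding into $\mathbb Z$ (the authors
remark that the law of large numbers would also do), and the third uses the theory of
inhomogeneous random graphs. For the third we use a union bound over cuts, a device
familiar from Ajtai, Koml\'os and Szemer\'edi \cite{aks}.

\medskip\noindent{\bf Step 1.}
If $\beta\le N$, then $|\cl_n(0)|\uparrow|\cl(0)|=\infty$ a.s., while
$K(\beta/N)^n\le K$. So let $\beta>N$. If $\cl(0)$ is finite, then $0\notin L_n$ for
large $n$. Moreover, $\cl_n(0)\not\leftrightarrow\overline{\ball_n}$ implies
$\cl(0)=\cl_n(0)$, so (\ref{exit}) gives
\[
\PP(0\notin I\mid\F_n)\ \ge\ e^{-J_n|\cl_n(0)|}.
\]
By L\'evy's zero-one law, the left side tends to $0$ a.s.\ on $\{0\in I\}$. On this
event we therefore have $(N/\beta)^n|\cl_n(0)|\to\infty$, and $0\in L_n$ for large $n$.

\medskip\noindent{\bf Step 2.}
For $k\le n$, the density $N^{-n}|L_k\cap\ball_n|$ is an average of $N^{n-k}$ bounded
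i.i.d.\ variables, one for each $k$-ball, with mean $\PP(0\in L_k)$. By symmetry, its
$L^1$-distance from $N^{-n}|L_n\cap\ball_n|$ is at most $\PP(0\in L_n\triangle L_k)$.
The law of large numbers and Step~1 give
\[
\limsup_{n\to\infty}\ \EE\Bigl|N^{-n}|L_n\cap\ball_n|-\theta\Bigr|\ \le\
2\,\PP(0\in I\triangle L_k),
\]
and the right side tends to $0$ as $k\to\infty$, again by Step~1.

\medskip\noindent{\bf Step 3.}
Fix $0<\varepsilon<\theta/3$ and put
\[
K:=\frac{N\beta}{\alpha\varepsilon^2},\qquad
\lambda_n:=\frac{\alpha\varepsilon^2N^{2n}}{\beta^{n+1}} .
\]
As $\theta>0$, Theorem~\ref{main}(c) gives $\beta<N^2$, so $\lambda_n\to\infty$. The
number of large $n$-clusters in $\ball_{n+1}$ is at most
$N^{n+1}/(K(\beta/N)^n)=\lambda_n$.

A \emph{cut} is a colouring of each of these clusters red or blue, such that one
$n$-ball contains at least $\varepsilon N^n$ red vertices and a different one contains
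at least $\varepsilon N^n$ blue vertices. A cut is \emph{closed} if no open edge joins a
red vertex to a blue one. Given $\F_n$, there are at most $2^{\lambda_n}$ cuts. Each has
at least $\varepsilon^2N^{2n}$ red-blue edges of length $n+1$, and so is closed with
conditional probability at most $e^{-\lambda_n}$. Hence a closed cut exists with
probability at most $(2/e)^{\lambda_n}$.

Let $G_n$ be the event that every $n$-ball in $\ball_{n+1}$ contains at least
$(\theta-\varepsilon)N^n$ vertices of $L_n$. Suppose that $G_n$ occurs and that
$M_{n+1}\le(\theta-3\varepsilon)N^{n+1}$. We construct a closed cut. Start with all of
$L_n\cap\ball_{n+1}$ blue. Go through the $(n+1)$-clusters $C\subset\ball_{n+1}$,
repainting $C\cap L_n$ red, and stop as soon as at least $\varepsilon N^{n+1}$ vertices
are red. At most $(\theta-2\varepsilon)N^{n+1}$ are then red, so at least
$\varepsilon N^{n+1}$ are still blue. Each large $n$-cluster has a single colour, and no
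open edge joins the two colours. Some $n$-ball contains at least $\varepsilon N^n$ red
vertices, and some $n$-ball contains at least $\varepsilon N^n$ blue ones. If these two
balls coincide, take any other $n$-ball in $\ball_{n+1}$. It has at least
$2\varepsilon N^n$ coloured vertices, so it can serve for one of the two colours. The
colouring is thus a closed cut.

It follows that
\[
\PP\bigl(M_{n+1}\le(\theta-3\varepsilon)N^{n+1}\bigr)\ \le\
1-\PP(G_n)+(2/e)^{\lambda_n},
\]
which tends to $0$ by Step~2.
\eop

\section{Proof of Theorem \ref{unique}}

If $\theta=0$, then a.s.\ all clusters are finite. Let $\theta>0$, fix vertices $x,y$
and any $K>0$, and define $L_n$ and $I$ as in Section~\ref{secgiant}. Take $n$ with
$x,y\in\ball_n$. Let $S$ be a largest $n$-cluster, chosen by a fixed rule, in a fixed
$n$-ball of $\ball_{n+1}$ other than $\ball_n$. On the event that $x\in L_n$ and
$|S|\ge\theta N^n/2$,
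\[
\PP(\cl_n(x)\not\leftrightarrow S\mid\F_n)
=\exp\bigl(-\alpha\beta^{-(n+1)}|\cl_n(x)||S|\bigr)\le e^{-\alpha K\theta/(2\beta)},
\]
and likewise for $y$. If both $\cl_n(x)$ and $\cl_n(y)$ have an open edge to $S$, then
$\cl(x)=\cl(y)$. Hence
\[
\PP\bigl(x,y\in I,\ \cl(x)\ne\cl(y)\bigr)\le
2\,\PP(0\in I\setminus L_n)+\PP(M_n<\theta N^n/2)+2e^{-\alpha K\theta/(2\beta)} .
\]
The first two terms vanish as $n\to\infty$, by Step~1 and Theorem~\ref{giant}. Now let
$K\to\infty$, and take a union over the countably many pairs $x,y$.
\eop

\section{Proof of Theorem \ref{conttheta}}

We approximate $\theta$ from both sides by continuous functions. By (\ref{exit}),
\begin{equation}\label{un}
u_n:=\PP(\cl(0)\not\subset\ball_n)=1-\EE\,e^{-J_n|\cl_n(0)|}.
\end{equation}
The set $\cl_n(0)$ depends on finitely many edges, and $e^{-J_n}$ is continuous on
$(0,\infty)^2$, including at $\beta=N$. So $u_n$ is continuous, and $\theta=\inf_nu_n$
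is upper semicontinuous.

Lower semicontinuity needs proof only at a point where $\theta>0$. Such a point lies in
the open set $\{\alpha>0,\ 0<\beta<N^2\}$. On this set the functions $m_n-\delta_n$ are
continuous, since $M_n$ depends on finitely many edges, and by (\ref{finite}) they lie
below $\theta$. At the given point they converge to $\theta$, because $\delta_n\to0$ and
$\liminf_n m_n\ge\theta$ by Theorem~\ref{giant}. Hence $\theta$ is lower semicontinuous
there.
\eop

\noindent{\bf Remark.}
Inequality (\ref{finite}) takes the place of the second renormalisation in \cite{kmt},
and of the comparison with mixed site-bond percolation that it requires.

\section{Proof of Theorem \ref{contcrit}}

For continuity from the left, \cite{kmt} appeals to the sharpness theorem of Aizenman
and Barsky \cite{ab}. We use the finite-set criterion of Duminil-Copin and Tassion
\cite{dt}, and reproduce their argument for completeness. For a finite set $S\ni0$, let
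$\cl_S$ be the set of vertices joined to $0$ by an open path inside $S$, and put
\[
\varphi_{\alpha,\beta}(S):=\sum_{x\in S}\sum_{y\notin S}
\alpha\beta^{-d(x,y)}\,\PP_{\alpha,\beta}(x\in\cl_S).
\]
For $\beta>N$ this is finite, continuous in $\beta$ and non-decreasing in $\alpha$.

\begin{lem}\label{dct} (Duminil-Copin and Tassion \cite{dt})
Let $\alpha>0$ and $\beta>N$. If $\varphi_{\alpha,\beta}(S)<1$ for some finite $S\ni0$,
then $\theta(\alpha,\beta)=0$. If there is no such $S$, then $\alpha\ge\alpha_c(\beta)$.
\end{lem}

\pf{Proof of Theorem \ref{contcrit} (given Lemma \ref{dct})}
For $s>1$ and $k\ge1$ we have $s\alpha(s\beta)^{-k}\le\alpha\beta^{-k}$, so
$\alpha_c(s\beta)\ge s\,\alpha_c(\beta)$. Thus $\alpha_c$ is non-decreasing, and by
Theorem~\ref{main} it is strictly increasing on $[N,N^2)$.

If $\alpha>\alpha_c(\beta)$, then Theorem~\ref{conttheta} gives
$\theta(\alpha,\beta')>0$, and hence $\alpha_c(\beta')\le\alpha$, for all $\beta'$ near
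$\beta$. This proves continuity from the right.

If $N<\beta\le N^2$ and $0<\alpha<\alpha_c(\beta)$, then Lemma~\ref{dct} provides $S$
with $\varphi_{\alpha,\beta}(S)<1$. This inequality persists for $\beta'$ near $\beta$,
so $\alpha_c(\beta')\ge\alpha$ by the same lemma. This proves continuity from the left
on $(N,N^2)$ and, since $\alpha_c(N^2)=\infty$, the divergence at $N^2$. On $(0,N]$ the
function $\alpha_c$ vanishes.
\eop

\pf{Proof of Lemma \ref{dct}}
All degrees are a.s.\ finite, since $J_0<\infty$. So if $\cl(0)$ is infinite, some open
edge joins a vertex $x\in\cl_S$ to a vertex $y$ in an infinite component of the open
graph on $\overline{\cl_S}$. Necessarily $y\notin S$. Fix $A\subset S$, $x\in A$ and
$y\notin S$. The events that $\cl_S=A$, that $\{x,y\}$ is open, and that $y$ is in an
infinite component of the open graph on $\overline A$ depend on disjoint sets of edges.
The last has probability at most $\theta$. Summing over $A$, $x$ and $y$ gives
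$\theta\le\varphi_{\alpha,\beta}(S)\,\theta$, which proves the first claim.

Now suppose that $\varphi_{\alpha,\beta}(S)\ge1$ for all $S$. Let $u_n(a)$ be the
probability (\ref{un}) under $\PP_{a,\beta}$, for $a\ge\alpha$. Russo's formula, applied
in the finite graph obtained by contracting $\overline{\ball_n}$ to one vertex and
merging parallel edges, gives
\[
u_n'(a)=\sum_{\{x,y\}}\beta^{-d(x,y)}\,
\PP_{a,\beta}\bigl(\{x,y\}\text{ is closed and pivotal for }
\cl(0)\not\subset\ball_n\bigr).
\]
Let $T:=\{x:\cl(x)\subset\ball_n\}$. An edge is closed and pivotal exactly when
$0\in T$ and the edge joins $\cl_T$ to $\overline T$. The event $\{T=S\}$ does not
depend on the edges inside $S$, so it is independent of $\cl_S$. Therefore
\[
a\,u_n'(a)=\sum_{S:\,0\in S\subset\ball_n}\PP_{a,\beta}(T=S)\,\varphi_{a,\beta}(S)
\ \ge\ \PP_{a,\beta}(0\in T)=1-u_n(a).
\]
So $a(1-u_n(a))$ is non-increasing on $[\alpha,\infty)$, and $u_n(a)\ge1-\alpha/a$.
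Letting $n\to\infty$ gives $\theta(a,\beta)>0$ for every $a>\alpha$.
\eop

\section{Possible generalizations}

\begin{enumerate}
\item {\em Other connection probabilities.} Let $p_k=1-\exp(-\alpha g(k))$ with
$g(k)>0$. The proof of Lemma~\ref{key} applies with $t=\alpha g(n+1)$, and the proof of
(\ref{finite}) then gives
\[
\theta\ \ge\ 1-\frac{N-1}{\sqrt{2e\alpha}}\sum_{k\ge1}\frac1{N^k\sqrt{g(k)}} .
\]
So $\alpha_c<\infty$ whenever the series converges, for example when $g(k)=k^bN^{-2k}$
with $b>2$. This condition is not necessary. The true borderline is at $g(k)$ of order
$N^{-2k}\log k$ \cite{bh}, and our estimate does not reach it.

\item {\em The integer line.} The map $f(x)=\sum_ix_iN^{i-1}$ embeds $\Omega_N$ in
$\mathbb Z$, with $|f(x)-f(y)|\le N^{d(x,y)}$. As in Dyson's comparison \cite{dyson},
the model on $\mathbb Z$ with edge probabilities $1-\exp(-\alpha|i-j|^{-s})$ therefore
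dominates the hierarchical model with $\beta=N^s$. For $1<s<2$,
Theorem~\ref{main}(b) thus recovers the result of Newman and Schulman \cite{ns} that this
model percolates for large $\alpha$, with an explicit bound. Explicit bounds on
$\mathbb Z$ were recently obtained by Amit \cite{amit} through a different method, a
second-moment count of random paths.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ab}
M.~Aizenman and D.J. Barsky.
\newblock Sharpness of the phase transition in percolation models.
\newblock {\em Comm. Math. Phys.}, 108(3):489--526, 1987.

\bibitem{aks}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
\newblock Largest random component of a $k$-cube.
\newblock {\em Combinatorica}, 2(1):1--7, 1982.

\bibitem{amit}
G.~Amit.
\newblock Explicit upper bounds on the threshold of one-dimensional long-range
percolation.
\newblock Preprint, arXiv:2610.11872, 2026.

\bibitem{bh}
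J.~B\"aumler and T.~Hutchcroft.
\newblock A discontinuous percolation phase transition on the hierarchical lattice.
\newblock Preprint, arXiv:2512.12124, 2025.

\bibitem{dg}
D.A. Dawson and L.G. Gorostiza.
\newblock Percolation in an ultrametric space.
\newblock {\em Electron. J. Probab.}, 18(12):1--26, 2013.

\bibitem{dgt}
H.~Duminil-Copin, C.~Garban, and V.~Tassion.
\newblock Long-range models in 1D revisited.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60, 2024. arXiv:2011.04642.

\bibitem{dt}
H.~Duminil-Copin and V.~Tassion.
\newblock A new proof of the sharpness of the phase transition for Bernoulli percolation
and the Ising model.
\newblock {\em Comm. Math. Phys.}, 343(2):725--745, 2016.

\bibitem{dyson}
F.J. Dyson.
\newblock Existence of a phase-transition in a one-dimensional Ising ferromagnet.
\newblock {\em Comm. Math. Phys.}, 12:91--107, 1969.

\bibitem{hutch}
T.~Hutchcroft.
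\newblock The critical two-point function for long-range percolation on the hierarchical
lattice.
\newblock {\em Ann. Appl. Probab.}, 34, 2024. arXiv:2103.17013.

\bibitem{kmt}
V.~Koval, R.~Meester, and P.~Trapman.
\newblock Long-range percolation on the hierarchical lattice.
\newblock {\em Electron. J. Probab.}, 17(57):1--21, 2012. Our comparisons refer to the
2010 preprint, arXiv:1004.1251.

\bibitem{ns}
C.M. Newman and L.S. Schulman.
\newblock One dimensional $1/|j-i|^s$ percolation models: The existence of a transition
for $s\le2$.
\newblock {\em Comm. Math. Phys.}, 104(4):547--571, 1986.

\end{thebibliography}

\end{document}
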